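\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Reductions of Higher-Order Variational Calculus\\ Come from Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
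A differential substitution is called a reduction if the Euler--Lagrange equations of every Lagrangian written in the new variables depend only on these variables. Differential invariants have this property, by a theorem going back to Lie. We prove the converse for rational substitutions of any order in any number of variables: in the absence of gauge freedom, reductions are exactly the quotients by pseudogroups of symmetries. With or without gauge freedom, the Jacobi identity is automatic, and a reduction is locally the removal of the gauge freedom followed by a quotient by a Lie algebra. We also classify the reductions among regular smooth graded quotients of higher tangent bundles. They are pre-algebroids, and locally they are quotients by polynomial paths in filtered Lie groups.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

This paper determines which changes of variables reduce the calculus of variations. They turn out to be those produced by symmetries, once symmetries are allowed to depend on the independent variables and on derivatives.

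{\bf Why ask for a converse?} Lie observed that the Euler--Lagrange equations of an invariant Lagrangian can be expressed through differential invariants (see \cite{KO}). The Euler--Poincar\'e and Lagrange--Poincar\'e equations are familiar instances \cite{CMR}. Mechanics on Lie algebroids \cite{Ma,We} retains the outcome of such a reduction, a rule producing admissible variations, and forgets the group.

J\'o\'zwikowski and Rotkiewicz \cite{JR} carried this point of view to higher order. They encoded the rule in a vector bundle comorphism, which led them to higher algebroids and to the more general \emph{pre-algebroids}. They suggested that pre-algebroids should arise when a higher tangent bundle is divided by an action on jets of curves that is not induced by an action on points, and they gave an abelian example \cite[Remark~5.2, Sections~5.1 and~7]{JR}.

Behind this programme lies a question that involves no axioms. \emph{Which quotients of a jet space inherit the calculus of variations, and what structure do they inherit?} The abstract formalism works without the Jacobi identity \cite{GG,JR}, so one might expect many answers unrelated to Lie theory.

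{\bf What is a reduction?} Let $u=u(x,y,\partial y,\dots)$ be a differential substitution. We call it a \emph{reduction} if, for every Lagrangian $l(x,u,\partial u,\dots)$, the property that $y$ is an extremal depends only on $u$ (Definition~\ref{def:red}). No group or bracket enters this definition. The Schwarzian derivative is a reduction. The Miura substitution $u=\dot y+y^2$ is not: the only extremal of $\lambda(x)u$ is $y=\dot\lambda/2\lambda$, whereas a one-parameter family of functions has the same image.

{\bf Main results.} The first three results concern rational substitutions of arbitrary order, with any numbers of independent and dependent variables. Absence of gauge freedom means that $y$ is differentially algebraic over $u$.
\begin{enumerate}[(1)]\itemsep=0pt
\item \emph{The converse of Lie's theorem} (Theorem~\ref{thm:main}). A substitution without gauge freedom is a reduction if and only if it generates the field of differential invariants of a pseudogroup of invertible transformations. The pseudogroup may be infinite-dimensional.
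\item \emph{The structure of arbitrary reductions} (Theorems~\ref{thm:lie} and~\ref{thm:gauge}). Every reduction carries a Lie algebroid. Locally, the reduced variables are exactly the gauge-invariant functions fixed by a Lie algebra of vector fields on a finite-dimensional manifold. For curves this algebra is finite-dimensional.
\item \emph{Automatic symmetry} (Corollary~\ref{cor:codim}). In two or more independent variables, every substitution with finite-dimensional fibres is a quotient by symmetries. No variational hypothesis is needed.
\item \emph{Higher tangent bundles} (Theorem~\ref{thm:graded}). A regular smooth graded quotient of $\T^kM$ is a reduction if and only if it inherits a pre-algebroid structure. Locally these quotients are exactly the spaces of orbits of polynomial paths in filtered Lie algebras. Thus the construction suggested in \cite{JR} accounts for all of them.
\end{enumerate}
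One mechanism underlies these statements. The obstruction to the Jacobi identity, or to the existence of a symmetry, is a $2$-form satisfying a linear equation in total derivatives. Since the variations of $y$ are arbitrary functions, such a form vanishes (Lemma~\ref{lem:tf}).

{\bf Earlier work.} The passage from symmetries to reduced equations is well developed: see Kogan and Olver \cite{KO}, Itskov \cite{It}, and, for rational invariants of curves, Kruglikov, Schneider and Steneker \cite{KSS}. Finite generation of rational differential invariants is the global Lie--Tresse theorem \cite{KL}. All these works start from a group or pseudogroup. We claim no novelty for that direction, and include a short proof only for completeness. The structure of abstract Lie higher algebroids of order two was found by Rotkiewicz \cite{Ro}; other axiomatic frameworks appear in \cite{BGG,KvL}. Muriel, Romero and Olver \cite{MRO} lower the order of variational problems without a symmetry group, at the price of recovering only some of the extremals. Galois correspondences for Lie pseudogroups are studied by Pommaret \cite{Po}. We know of no earlier variational characterization of fields of differential invariants.

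Our proofs borrow Cartan's technique of the graph and his retracting space \cite{BC}, and Johnson's module of differentials \cite{Jo}. They also use an idea from control theory, that the torsion part of a linearized system is Frobenius integrable; see \cite{AMP} for ordinary and \cite{CT} for partial differential equations. Groups of polynomial maps into filtered groups are familiar from the work of Lazard and Leibman \cite{Le}.

{\bf Organization of the paper.} Section~\ref{sec:red} translates the definition of a reduction into a statement about admissible variations. Section~\ref{sec:lie} proves the Jacobi identity, and Section~\ref{sec:sym} constructs the symmetries. Section~\ref{sec:graded}, which can be read independently, treats higher tangent bundles. Examples and closing comments are in Sections~\ref{sec:ex} and~\ref{sec:final}. Three technical proofs are postponed to Appendix~\ref{sec:app}.

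\subsection{Jets and differential fields}\label{ssec:prelim}

Let $J^\infty$ be the complex space of infinite jets of maps $x=(x^1,\dots,x^p)\mapsto y=(y^1,\dots,y^q)$, with the inverse limit topology. It has coordinates $x^i,y^a_\alpha$ and total derivatives $D_1,\dots,D_p$. We write
\[
L=\C(x,y^a_\alpha)
\]
for its field of rational functions. For $\zeta\in J^\infty$, let $\Oo_\zeta$ be the ring of germs of holomorphic functions of finitely many coordinates.

A \emph{differential field} is a field $\F\supset\C(x)$ with commuting derivations $D_i$ extending $\partial/\partial x^i$. The ring of operators $\D_\F=\F[D_1,\dots,D_p]$ is a left and right Noetherian domain. Hence it has a skew field of fractions, and the torsion elements of a module form a submodule. The formal adjoint is denoted by $\dagger$. For an extension $\F\subset\F'$, the ring $\D_{\F'}=\F'\otimes_\F\D_\F=\D_\F\otimes_\F\F'$ is free over $\D_\F$ on both sides. Left and right kernels of matrices therefore commute with extension of the field.

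Let $\Omega_\F$ be the space of K\"ahler differentials of $\F$ over $\C(x)$. Thus $\dd x^i=0$, and $\dd$ plays the role of the variation. The $D_i$ act on forms by Lie derivatives, commute with $\dd$, and make $\Omega_\F$ a left $\D_\F$-module. The map $\F'\otimes_\F\Omega_\F\to\Omega_{\F'}$ is injective, and $\Omega_L$ is the free $\D_L$-module on $\dd y^1,\dots,\dd y^q$. We use the same convention $\dd x^i=0$ for holomorphic germs.

We pass from algebra to analysis by the following result.

\begin{thm}[Seidenberg's embedding theorem, {\cite{Se}, \cite[Theorem~1]{PPR}}]\label{thm:seid}
Let $\F$ be a countable field of meromorphic functions on a domain $W\subset\C^n$, closed under the $n$ partial derivatives. Let $\F'\supset\F$ be a field with $n$ commuting derivations extending these, generated over $\F$ by finitely many elements and their derivatives. Then $\F'$ embeds over $\F$, compatibly with the derivations, into the field of meromorphic functions on a subdomain of $W$.
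\end{thm}

\section{Reductions and admissible variations}\label{sec:red}

{\bf Substitutions.} A \emph{substitution} is a finite family $u=(u^1,\dots,u^m)$ in $L$. Throughout, $K\subset L$ is the differential field generated by $u$, and $P$ is the \emph{linearization} of $u$, the $m\times q$ matrix over $\D_L$ defined by
\[
\dd u=P\,\dd y .
\]
For a Lagrangian $l(x,u,Du,\dots)$, the Euler--Lagrange equations in the variables $y$ are
\begin{equation}\label{eq:EL}
P^\dagger\lambda=0,\qquad\text{where}\quad \lambda_j=\sum_\alpha(-D)^\alpha\frac{\partial l}{\partial u^j_\alpha}.
\end{equation}

\begin{df}[reduction]\label{def:red}
A substitution $u$ is a \emph{reduction} if there is a non-zero polynomial $s$ on $J^\infty$, divisible by the denominators of $u$, with the following property. Let $y(x)$ and $\tilde y(x)$ be holomorphic germs at the same point, along which $s$ does not vanish, and suppose that $u(y)=u(\tilde y)$. Then every holomorphic Lagrangian $l(x,u,Du,\dots)$ having $y$ as an extremal also has $\tilde y$ as an extremal.
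\end{df}

The polynomial $s$ only serves to discard singular jets. Whenever we draw conclusions from this definition, we use just the Lagrangians $\sum_j\lambda_j(x)u^j$.

{\bf Descent of variations.} The variations of $u$ induced by variations of $y$ are described by the right module $P\D_L^q$ spanned by the columns of $P$. This module has a smallest field of definition.

\begin{lem}[the field of coefficients]\label{lem:coef}
There is a subfield $K_P\subset L$ with the following properties.
\begin{enumerate}[$(i)$]\itemsep=0pt
\item Two differential embeddings $\sigma,\tau\colon L\to\F$ over $\C(x)$ agree on $K_P$ if and only if $\sigma(P)\D_\F^q=\tau(P)\D_\F^q$.
\item If $K_P\subset K$, then $P\D_L^q$ is generated by finitely many columns with entries in $\D_K$.
\end{enumerate}
\end{lem}
See Appendix~\ref{sec:app} for the proof.

\begin{lem}[moving an element]\label{lem:move}
For $f\in L\setminus K$ there are a differential field $L'\supset L$ and a differential $K$-embedding $\sigma\colon L\to L'$ such that $\sigma f\neq f$ and $L'$ is generated by $L$ and $\sigma L$.
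\end{lem}
\begin{proof}
In characteristic zero the differential ring $L\otimes_KL$ is reduced. Its localization at the non-zero element $f\otimes1-1\otimes f$ is therefore non-zero. A maximal differential ideal of a differential $\mathbb Q$-algebra is prime. Take for $L'$ the fraction field of the quotient by such an ideal.
\end{proof}

\begin{prop}[characterization of reductions]\label{prop:Q}
A substitution $u$ is a reduction if and only if there are a matrix $Q$ over $\D_K$ and matrices $A$, $C$ over $\D_L$ such that
\begin{equation}\label{eq:Q}
P=QA,\qquad Q=PC .
\end{equation}
\end{prop}

In other words, the admissible variations have the form $\delta u=Q\eta$, where the generator $\eta$ is arbitrary and $Q$ depends only on the reduced variables.

\begin{proof}
Suppose that \eqref{eq:Q} holds. Write the coefficients of $Q$ as quotients of polynomials in $x$ and the $D^\alpha u$. Choose $s$ so that these denominators, and those of $u$, $A$ and $C$, do not vanish where $s\ne0$. Along $y$, the equations $P^\dagger\lambda=0$ and $Q^\dagger\lambda=0$ are then equivalent. The second depends only on $u(y)$, so $u$ is a reduction.

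Conversely, let $u$ be a reduction. By Lemmas~\ref{lem:coef} and~\ref{lem:move}, it suffices to show that $\sigma(P)\D_{L'}^q=P\D_{L'}^q$ for every differential $K$-embedding $\sigma$ of $L$ into an extension $L'$. Suppose not. After interchanging the two embeddings if necessary, some row $\rho$ of $\sigma(P)^\dagger$ has a non-zero class in the left module
\[
U=\D_{L'}^{1\times m}\big/\D_{L'}^{1\times q}P^\dagger .
\]
The symmetric algebra of $U$ over $L'$ is a differential domain. In it, the classes $\lambda_1,\dots,\lambda_m$ of the standard rows satisfy $P^\dagger\lambda=0$ and $\rho\lambda\ne0$.

Let $\Bbbk\subset\C$ be a countable field containing the coefficients of $u$ and $s$. By Theorem~\ref{thm:seid}, the field generated over $\Bbbk(x)$ by $y$, $\sigma y$, $\lambda$ and their derivatives embeds into a field of meromorphic functions of $x$. Near a suitable point we obtain holomorphic germs $y(x)$, $\tilde y(x)$, $\lambda(x)$ such that $s$ does not vanish along $y$ and $\tilde y$, and $u(y)=u(\tilde y)$. By \eqref{eq:EL}, the germ $y$ is an extremal of $\sum_j\lambda_j(x)u^j$ and $\tilde y$ is not. This is a contradiction.
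\end{proof}

\section{On the Lie axiom}\label{sec:lie}

{\bf A vanishing principle.} Tensor products of left $\D_\F$-modules are taken over $\F$, with the $D_i$ acting by the Leibniz rule.

\begin{lem}[absence of torsion]\label{lem:tf}
If $U$ is a submodule of a free left $\D_\F$-module and $U'$ is any left $\D_\F$-module, then $U\otimes_\F U'$ is torsion-free.
\end{lem}
\begin{proof}
The tensor product is exact and commutes with direct sums, so we may take $U=\D_\F$. Filter $U\otimes U'$ by the order of the first factor. The associated graded space is the free $\F[\xi_1,\dots,\xi_p]$-module $\F[\xi]\otimes U'$. A non-zero operator acts on it as multiplication by its principal symbol, which is injective.
\end{proof}

{\bf The forms of a reduction.} A \emph{gauge transformation} of $u$ is a column $R\in\D_L^q$ with $PR=0$. The variation $\delta y=R\xi$ then leaves $u$ unchanged for every function $\xi(x)$. Let
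\[
N_L=\big\{a\,\dd y\colon a\in\D_L^{1\times q},\ aR=0\text{ for all gauge transformations }R\big\}\subset\Omega_L .
\]
By linear algebra over the skew field of fractions, $N_L$ consists of the forms that are torsion modulo $L\otimes_K\Omega_K$. We say that $u$ has \emph{no gauge freedom} if $R=0$ is the only gauge transformation. This means that $N_L=\Omega_L$, or equivalently that every $y^a$ satisfies a non-trivial algebraic differential equation over $K$.

\begin{prop}[descent of forms]\label{prop:N}
Assume \eqref{eq:Q}. Then there is a $\D_K$-submodule $N\subset N_L$ containing $\Omega_K$ such that
\begin{enumerate}[$(i)$]\itemsep=0pt
\item the natural map $L\otimes_KN\to N_L$ is bijective;
\item $N$ embeds into a free $\D_K$-module of finite rank;
\item $N/\Omega_K$ is a torsion $\D_K$-module.
\end{enumerate}
\end{prop}
See Appendix~\ref{sec:app} for the proof. The proposition is pure linear algebra and says nothing about the exterior derivative. Nevertheless, $N$ is closed under it.

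\begin{thm}[the Lie axiom is automatic]\label{thm:lie}
For every reduction we have $\dd N\subset\Lambda^2_KN$.
\end{thm}
\begin{proof}
Consider the map
\[
N\longrightarrow \Lambda^2_L\Omega_L\big/\Lambda^2_KN,\qquad\omega\longmapsto[\dd\omega].
\]
It is $K$-linear, because $\dd f\wedge\omega\in\Lambda^2_KN$ for $f\in K$. It commutes with the $D_i$ and vanishes on $\Omega_K$. Hence it factors through the torsion module $N/\Omega_K$, and it remains to show that its target is torsion-free over $\D_K$.

The target has the submodule
\[
\Lambda^2_LN_L/\Lambda^2_KN=\Lambda^2_KN\otimes_K(L/K)\subset N\otimes_K\big(N\otimes_K(L/K)\big),
\]
which is torsion-free by Lemma~\ref{lem:tf}. The corresponding quotient $\Lambda^2_L\Omega_L/\Lambda^2_LN_L$ embeds into $\Omega_L\otimes_L(\Omega_L/N_L)$ by $\alpha\wedge\beta\mapsto\alpha\otimes[\beta]-\beta\otimes[\alpha]$. It is torsion-free by the same lemma.
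\end{proof}

Thus $(\Lambda_KN,\dd)$ is a differential graded algebra containing the de Rham complex of $K$. This is the dual description \cite{Va} of a transitive Lie algebroid, in general of infinite rank, over the space of reduced jets. The identity $\dd^2=0$ is its Jacobi identity, and $N/\Omega_K$ is dual to its isotropy.

\section{From reductions to symmetries}\label{sec:sym}

{\bf Holomorphic leaves.} The algebraic arguments above remain valid if $\C$ is replaced by a subfield. Given a reduction, fix a countable field $\Bbbk\subset\C$ containing the constants that occur in $u$, $A$, $C$, and in an expression of $Q$ through $u$. We write $L_0$, $K_0$, $N_0$ for the objects $L$, $K$, $N$ constructed over $\Bbbk$. Differentials of extensions of $L_0$ are taken over $\Bbbk(x)$. The following lemma replaces the Frobenius theorem when the codimension is infinite.

\begin{lem}[holomorphic leaves]\label{lem:leaf}
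Let $L'\supset L_0$ be a countable differential field. Let $T\subset\Omega_{L'}$ be a $\D_{L'}$-submodule such that
\[
\Omega_{L'}=(L'\otimes\Omega_{L_0})\oplus T,\qquad \dd T\subset T\wedge\Omega_{L'} .
\]
Then every non-empty open subset of $J^\infty$ contains a point $\zeta$ for which there is a ring homomorphism $\varphi\colon L'\to\Oo_\zeta$ with the following properties: $\varphi$ is the identity on $L_0$, it commutes with the $D_i$, and the induced map of forms $\varphi_*$ annihilates $T$.
\end{lem}
See Appendix~\ref{sec:app} for the proof. Since $L'$ is a field, $\varphi$ sends non-zero elements to units. In particular, every matrix over $L_0$ has constant rank near $\zeta$.

\subsection{The converse of Lie's theorem}

A family $g\in\Oo_\zeta^q$ defines a point $\tilde\zeta=(x,D^\alpha g)(\zeta)$ and a homomorphism $g^*\colon\Oo_{\tilde\zeta}\to\Oo_\zeta$, which substitutes $D^\alpha g$ for $y_\alpha$.

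\begin{df}[symmetry]
We call $g$ a \emph{transformation} if $g^*$ is bijective. A function $f\in L$ is an \emph{invariant} of $g$ if $g^*f=f$ as meromorphic germs. A \emph{symmetry} of $u$ is a transformation with $g^*u=u$.
\end{df}

These are the invertible Lie--B\"acklund transformations that fix $x$. The inverse of $g^*$ is again such a substitution, so the symmetries of $u$ form a pseudogroup.

\begin{thm}[the converse of Lie's theorem]\label{thm:main}
A substitution $u$ without gauge freedom is a reduction if and only if $K$ is the field of all rational invariants of a pseudogroup of transformations. In that case one may take the pseudogroup of all symmetries of $u$.
\end{thm}
\begin{proof}
Suppose that $K$ is the field of invariants of a pseudogroup, and let $g$ belong to it. Write $\dd g=W\dd y$. Differentiating $g^*u=u$ gives $g^*(P)W=P$. The same identity for the inverse of $g$, transported by $g^*$, has the form $PW'=g^*(P)$. So $P$ and $g^*(P)$ generate the same right module over the fraction field of $\Oo_\zeta$. By Lemma~\ref{lem:coef}$(i)$, $g^*$ fixes $K_P$. Hence $K_P\subset K$, and $u$ is a reduction by Lemma~\ref{lem:coef}$(ii)$ and Proposition~\ref{prop:Q}.

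Now let $u$ be a reduction, and let $f\in L\setminus K$. We must construct a symmetry that moves $f$. Enlarge $\Bbbk$ so that $f\in L_0$. Lemma~\ref{lem:move}, applied over $\Bbbk$, gives a $K_0$-embedding $\sigma\colon L_0\to L'$ with $\sigma f\ne f$, where $L'$ is generated by $L_0$ and $\sigma L_0$. Put
\[
T=\operatorname{span}_{L'}\{\sigma\omega-\omega\colon\omega\in N_0\}\subset\Omega_{L'} .
\]
The map $\omega\mapsto\sigma\omega-\omega$ is $\D_{K_0}$-linear and vanishes on $\Omega_{K_0}$. By Proposition~\ref{prop:N}$(iii)$, $T$ is therefore a torsion $\D_{L'}$-submodule.

There is no gauge freedom, so $N_0$ spans $\Omega_{L_0}$ over $L_0$. Since $\Omega_{L_0}$ and $\sigma\Omega_{L_0}$ together span $\Omega_{L'}$, we get
\begin{equation}\label{eq:split}
\Omega_{L'}=(L'\otimes\Omega_{L_0})\oplus T=(L'\otimes\Omega_{\sigma L_0})\oplus T .
\end{equation}
Both sums are direct because their first terms are free modules and $T$ is torsion. By Theorem~\ref{thm:lie}, $\dd\omega$ is a sum of products $\alpha\wedge\beta$ with $\alpha,\beta\in N_0$. The identity
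\[
\sigma\alpha\wedge\sigma\beta-\alpha\wedge\beta=(\sigma\alpha-\alpha)\wedge\sigma\beta+\alpha\wedge(\sigma\beta-\beta)
\]
then gives $\dd T\subset T\wedge\Omega_{L'}$.

Take $\varphi\colon L'\to\Oo_\zeta$ from Lemma~\ref{lem:leaf} and set $g=\varphi(\sigma y)$. The map $\varphi_*$ identifies $\Oo_\zeta\otimes_{L'}(\Omega_{L'}/T)$ with the free $\Oo_\zeta$-module on the $\dd y^a_\alpha$. By the second decomposition in \eqref{eq:split}, the forms $\dd(D^\alpha g^a)=\varphi_*(\dd\sigma y^a_\alpha)$ are another basis of this module. This has two consequences.

First, the map $(x,D^\alpha g)_{|\alpha|\le r}$ is a submersion at $\zeta$ for every $r$, so $g^*$ is injective. Second, for large $r$ the functions $y^a$ are constant on the fibres of this submersion. Hence $y=g^*h$ for some holomorphic germ $h$, and $y_\alpha=g^*(D^\alpha h)$, so $g^*$ is surjective.

Thus $g$ is a transformation. On $L_0$ we have $g^*=\varphi\circ\sigma$. It follows that $g^*u=u$ and $g^*f-f=\varphi(\sigma f-f)\neq0$.
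\end{proof}

\begin{rem}[determining equations]
For a symmetry $g$ of a reduction we have $g^*(P)W=P=QA=g^*(P)g^*(C)A$. Without gauge freedom we may cancel $g^*(P)$, which gives
\[
\dd g=g^*(C)A\,\dd y .
\]
So all symmetries satisfy one system of rational differential equations. In particular their orders are bounded by the sum of the orders of $A$ and $C$.
\end{rem}

For sufficiently overdetermined substitutions the hypothesis of the theorem holds by itself.

\begin{cor}[automatic symmetry]\label{cor:codim}
Let $p\geq2$, and let $u$ be any substitution for which the transcendence degree of $K(y_\alpha\colon|\alpha|\le r)$ over $K$ is $O(r^{p-2})$. Then $u$ is a reduction, and $K$ is the field of invariants of its symmetries. This applies in particular whenever $L$ has finite transcendence degree over $K$.
\end{cor}
\begin{proof}
Filter $U=\Omega_{L/K}=\D_L^{1\times q}/\D_L^{1\times m}P$ by order. The dimension of its $r$th term is the transcendence degree in the statement. So $\operatorname{gr}U$ has support of codimension at least two over $L[\xi_1,\dots,\xi_p]$, and $\operatorname{Ext}^i(\operatorname{gr}U,L[\xi])=0$ for $i=0,1$. For a suitable good filtration, $\operatorname{gr}\operatorname{Ext}^i(U,\D_L)$ is a subquotient of $\operatorname{Ext}^i(\operatorname{gr}U,L[\xi])$ \cite[Chapter~2]{Bj}. Hence $\operatorname{Ext}^i(U,\D_L)=0$ for $i=0,1$.

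The case $i=0$ says that there is no gauge freedom. Next, let $Z$ be a matrix over $\D_K$ whose rows generate the relations among the $\dd u^j$ in $\Omega_K$. As $L\otimes\Omega_K\to\Omega_L$ is injective, these rows generate the left kernel of $P$. The case $i=1$ then says that $P\D_L^q$ is the right kernel of $Z$. This kernel is generated by columns over $\D_K$, so \eqref{eq:Q} holds and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Reductions with gauge freedom}

Theorem~\ref{thm:main} fails in the presence of gauge freedom (Example~\ref{ex:gauge}). Symmetries still exist, but they act only on gauge-invariant quantities. A germ $f\in\Oo_\zeta$, with $\dd f=a\,\dd y$, is \emph{gauge invariant} if $aR=0$ for all gauge transformations $R$. Such germs form an algebra $\A_\zeta$ stable under the $D_i$. Without gauge freedom, $\A_\zeta=\Oo_\zeta$.

\begin{thm}[the structure of a reduction]\label{thm:gauge}
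Let $u$ be any reduction. For $\zeta$ in a dense subset of $J^\infty$ there are germs $z^1,\dots,z^n\in\A_\zeta$, such that $(x,z)$ is a submersion, and a Lie algebra $\h$ of germs of holomorphic vector fields $\sum_iv^i(x,z)\,\partial/\partial z^i$, with the following properties.
\begin{enumerate}[$(i)$]\itemsep=0pt
\item $\A_\zeta$ consists of the holomorphic functions of $x$ and finitely many $D^\alpha z$.
\item The prolongations of the elements of $\h$ are well-defined derivations of $\A_\zeta$. Their common kernel consists of the holomorphic functions of $x$ and finitely many $D^\alpha u$.
\item If $p=1$, then $\h$ is the Lie algebra of a finite-dimensional group $H$. There is an $H$-valued germ $\gamma$ such that $\A_\zeta$ consists of the functions of $x,\gamma,u,Du,\dots$, and
\begin{equation}\label{eq:recon}
\gamma^{-1}D\gamma=a(x,u,Du,\dots).
\end{equation}
\end{enumerate}
\end{thm}

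Equation \eqref{eq:recon} is the reconstruction equation of Euler--Poincar\'e theory. With $\eta=\gamma^{-1}\delta\gamma$ it yields the usual formula $\delta a=D\eta+[a,\eta]$.

\begin{proof}
\emph{Step 1: an integrable system of finite rank.} Choose a finite-dimensional $K_0$-subspace $S_0\subset N_0$ that generates $N_0$ over $\D_{K_0}$. If $p=1$, the finitely generated torsion module $N_0/\Omega_{K_0}$ has finite dimension over $K_0$, and we also require that $S_0$ map onto it.

Let $S$ be spanned by $S_0$ and the contractions $\iota_\xi\dd\omega$, where $\omega\in S_0$ and $\xi\colon N_0\to K_0$ is a linear functional vanishing on $S_0$. By Theorem~\ref{thm:lie}, $S$ is a finite-dimensional subspace of $N_0$. It is Cartan's retracting space of $S_0$: a derivation $X$ of $L_0$ over $\Bbbk(x)$ annihilates $S$ if and only if it annihilates $S_0$ and $\Lie_X$ preserves $L_0S_0$. Such derivations form a Lie algebra, so
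\begin{equation}\label{eq:frob}
\dd S\subset S\wedge\Omega_{L_0}.
\end{equation}

\emph{Step 2: infinitesimal symmetries.} Let $L'$ be the fraction field of the symmetric algebra over $L_0$ of a direct sum of countably many copies of $L_0\otimes(N_0/\Omega_{K_0})$. It is a countable differential field. For $\omega\in N_0$ let $v_l(\omega)\in L'$ be the class of $\omega$ in the $l$th copy. By Theorem~\ref{thm:lie} we can define
\[
\Lie_l=\dd\,\iota_{v_l}+\iota_{v_l}\dd\colon\ \Lambda_{K_0}N_0\longrightarrow\Lambda_{L'}\Omega_{L'} .
\]
This is a derivation of degree zero. It commutes with $\dd$ and the $D_i$, and it vanishes on $K_0$, hence on $\Omega_{K_0}$.

Let $T$ be the $L'$-span of all $\Lie_l\omega$, $\omega\in N_0$. It is stable under the $D_i$, and $\dd\Lie_l\omega=\Lie_l\dd\omega\in T\wedge\Omega_{L'}$. Modulo $L'\otimes\Omega_{L_0}$ we have $\Lie_l\omega\equiv\dd v_l(\omega)$. When $\omega$ runs through a basis of $N_0/\Omega_{K_0}$, the $v_l(\omega)$ form a transcendence basis of $L'$ over $L_0$. So $T$ is complementary to $L'\otimes\Omega_{L_0}$. Lemma~\ref{lem:leaf} now provides $\varphi\colon L'\to\Oo_\zeta$, with $\zeta$ in any prescribed non-empty open set.

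Define $\h$ as the complex vector space of all $K_0$-linear maps $v\colon N_0\to\Oo_\zeta$ that vanish on $\Omega_{K_0}$ and satisfy
\begin{equation}\label{eq:inf}
D_i\,v(\omega)=v(D_i\omega),\qquad \dd\,v(\omega)+\iota_v\dd\omega=0 .
\end{equation}
It contains all $\varphi\circ v_l$. If $\omega^1,\dots,\omega^r$ are independent modulo $\Omega_{K_0}$, then $\det(v_l(\omega^j))_{l,j\le r}\ne0$, and therefore
\begin{equation}\label{eq:unit}
\det\big(\varphi(v_l(\omega^j))\big)_{l,j\le r}\quad\text{is a unit of }\Oo_\zeta .
\end{equation}

\emph{Step 3: the variables $z$.} Kernels commute with extension of scalars, so a germ $f$ is gauge invariant exactly when $\dd f\in\Oo_\zeta N_0$. By \eqref{eq:frob} and the Frobenius theorem on a finite jet space, there are germs $z^i$ whose differentials form a basis of $\Oo_\zeta S$. For each $r$, the forms $\dd D^\alpha z$, $|\alpha|\le r$, span the same module as the rational forms in the spaces $D^\alpha S$, $|\alpha|\le r$. They have constant rank near $\zeta$, and as $r$ grows their spans exhaust $\Oo_\zeta N_0$. The constant rank theorem gives $(i)$.

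Extend $v\in\h$ to a vector field $X=\sum X^a_\alpha\,\partial/\partial y^a_\alpha$ with coefficients in $\Oo_\zeta$, so that $\omega(X)=v(\omega)$ on $N_0$. By \eqref{eq:inf}, $\Lie_X\omega=0$ for all $\omega\in N_0$. If $\dd f=\sum f_j\omega^j$ with $\omega^j\in N_0$, then
\[
Xf=\sum f_j\,v(\omega^j),\qquad \dd(Xf)=\sum X(f_j)\,\omega^j .
\]
Hence $X$ restricts to a derivation of $\A_\zeta$ that depends only on $v$ and commutes with the $D_i$. Moreover $\dd(Xz^i)\in\Oo_\zeta S$, so $Xz^i$ is a function of $(x,z)$. The derivation is thus the prolongation of a vector field on the $(x,z)$-space, and that vector field determines $v$.

If $X'$ extends another element $v'\in\h$, then $[X,X']$ preserves the forms of $N_0$, and $\omega([X,X'])=X(v'(\omega))$. Since $v'(\omega)\in\A_\zeta$ by \eqref{eq:inf}, this expression commutes with the $D_i$. So $\h$ is a Lie algebra.

If $f\in\A_\zeta$ is annihilated by $\h$, then $\dd f\in\Oo_\zeta\Omega_{K_0}$ by \eqref{eq:unit}. By the constant rank theorem, $f$ is a function of $x$ and finitely many $D^\alpha u$. The converse is clear, and $(ii)$ follows.

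\emph{Step 4: curves.} Let $p=1$ and $e=\dim N_0/\Omega_{K_0}$. Equations \eqref{eq:inf} express all first partial derivatives of the $e$ components of $v$ linearly through these components. So $v$ is determined by its value at $\zeta$, and \eqref{eq:unit} gives $\dim\h=e$. Since $S$ maps onto $N_0/\Omega_{K_0}$, no non-zero element of $\h$ vanishes at the base point of the $(x,z)$-space. The corresponding local action of $H$ is free, so there is an equivariant germ $\gamma(x,z)$ with values in $H$, where $H$ acts on itself by left translations. The expression $\gamma^{-1}D\gamma$ is invariant, and $(ii)$ gives \eqref{eq:recon}. Finally, the components of $\dd\gamma$ form a basis of $\Oo_\zeta N_0$ modulo $\Oo_\zeta\Omega_{K_0}$. The description of $\A_\zeta$ follows from the constant rank theorem once more.
\end{proof}

\section{Reductions of higher tangent bundles}\label{sec:graded}

We now turn to the setting of \cite{JR}. Everything in this section is real and smooth, the independent variable is the time $t$, and $D=\dd/\dd t$. No jets are discarded.

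{\bf Regular quotients and pre-algebroids.} Let $E^k\to B$ be an $\mathbb N$-graded manifold of order $k\ge1$, that is, a bundle with fibre coordinates of weights $1,\dots,k$ and homogeneous polynomial transition functions. The coordinates of weight $j$, modulo those of lower positive weight, define the \emph{core} vector bundle $\widehat{E^j}\to B$. For the higher tangent bundle $\T^kM$ each core is $\T M$. Hence a graded morphism $\pi\colon\T^kM\to E^k$ over $\pi_0\colon M\to B$ induces bundle maps $\T M\to\widehat{E^j}$. We denote their kernels by $V_j$, put $V_0=\ker\T\pi_0$, and write
\[
\Phi\colon\T M\to F:=\widehat{E^k}
\]
for the top one.

\begin{df}[regular quotient]
The morphism $\pi$ is a \emph{regular quotient} if
\begin{enumerate}[(a)]\itemsep=0pt
\item it is a surjective submersion;
\item $\Phi$ is bijective on fibres;
\item the total derivative of the pull-back of a homogeneous function of weight less than $k$ on $E^k$ is again a pull-back from $E^k$.
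\end{enumerate}
It is a \emph{reduction} if, for every smooth $l\colon\R\times E^k\to\R$, two curves in $M$ with the same projection to $E^k$ are simultaneously extremals or non-extremals of $l\circ\pi$.
\end{df}

Condition (b) excludes gauge freedom. Condition (c) says that derivatives of reduced variables are reduced variables.

A \emph{pre-algebroid} structure on $(E^k,F)$ \cite[Definition~5.1]{JR} consists of a graded map $\rho^k\colon E^k\to\T^kB$ over the identity and of linear maps $\kappa^k_e\colon(\T^kF)_{\rho^k(e)}\to\T_eE^k$, smooth in $e$ and compatible with the weights. These maps turn the $k$-jet of a generator into an admissible variation. The model is the canonical flip $\kappa^k_M\colon\T^k\T M\to\T\T^kM$. We say that a pre-algebroid is \emph{inherited} from $\T^kM$ if $(\T^k\Phi,\T\pi)$ is a morphism from $\kappa_M^k$ to $\kappa^k$, that is,
\begin{equation}\label{eq:inherit}
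\rho^k\circ\pi=\T^k\pi_0,\qquad \kappa^k_{\pi(w)}\circ\T^k\Phi=\T_w\pi\circ(\kappa^k_M)_w\quad\text{for }w\in\T^kM .
\end{equation}

{\bf Polynomial paths.} By a \emph{filtered Lie algebra} we mean a finite-dimensional Lie algebra with subspaces
\[
\g=\g_0\supset\g_1\supset\dots\supset\g_k=0,\qquad[\g_i,\g_j]\subset\g_{i+j},
\]
where $\g_j=0$ for $j>k$. Its \emph{polynomial paths} form the Lie algebra $\h=\bigoplus_jt^j\g_j$, which is invariant under translations of $t$.

Suppose that $\g$ consists of vector fields on $M$ and acts \emph{freely}, meaning that its non-zero elements vanish nowhere. A path $v(t)\in\g[t]$ varies a curve $y(t)$ by $\delta y(t)=v(t)(y(t))$. Taking $k$-jets at $t=0$ gives a vector field $\tilde v$ on $\T^kM$. This defines an action of $\g[t]/(t^{k+1})$, which is free, as one sees from the lowest non-zero coefficient of $v$.

\begin{thm}[classification of graded reductions]\label{thm:graded}
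For a regular quotient $\pi\colon\T^kM\to E^k$ the following conditions are equivalent.
\begin{enumerate}[$(i)$]\itemsep=0pt
\item $\pi$ is a reduction.
\item $(E^k,F)$ carries a pre-algebroid structure inherited from $\T^kM$.
\end{enumerate}
If they hold, then $F$ has a unique structure of a transitive Lie algebroid for which $\Phi$ is a morphism. If $M$ is connected and simply connected and $\pi_0$ has connected fibres, then $(i)$ and $(ii)$ are also equivalent to:
\begin{enumerate}[$(i)$]\setcounter{enumi}{2}
\item The fibres of $\pi$ are the orbits of the polynomial paths of a filtered Lie algebra acting freely on $M$.
\end{enumerate}
Every filtered Lie algebra occurs in this way.
\end{thm}

The topological assumptions can always be met by shrinking $M$, so $(iii)$ is a complete local description.

\begin{proof}
\emph{Adapted coordinates.} Along the zero section, $\T\pi$ is the direct sum of $\T\pi_0$ and the core maps, so all of these are surjective. A homogeneous function of weight $j\geq1$ on $\T^kM$ has the form $c_b(y)D^jy^b$ plus terms in lower derivatives, and its total derivative has the same leading covector $c_b\,\dd y^b$. For $j=0$ the leading covector is the differential. By (c), differentiation therefore gives injective bundle maps
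\[
\T^*B\to(\widehat{E^1})^*\to\dots\to(\widehat{E^k})^*=F^* .
\]
In particular $V_0\supset V_1\supset\dots\supset V_k=0$.

Start with a chart on $B$ and extend bases step by step. We obtain homogeneous functions $u^1,\dots,u^n$, where $n=\dim M$, of weights $j(a)$, such that the $D^iu^a$, $0\le i\le k-j(a)$, are graded coordinates on $E^k$. Their leading covectors $\eta^a$ form a coframe on the part of $M$ over the chart, pulled back from a frame of $F^*$. The forms $D^i\eta^a$, $0\le i\le k$, are a coframe on the corresponding part of $\T^kM$, and
\begin{equation}\label{eq:du}
\dd u^a=D^{j(a)}\eta^a+\sum_b\sum_{i<j(a)}q^a_{b,i}\,D^i\eta^b ,
\end{equation}
where $q^a_{b,i}$ is a function of weight $j(a)-i$ on $\T^kM$.

Prescribing the functions $D^{k-j(a)}u^a$ along a curve is a system of ordinary differential equations of order $k$ in normal form. Consequently, a curve is determined by its projection and its $k$-jet at one time. Also, any two points of one fibre of $\pi$ are the $k$-jets of two curves with the same projection.

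\emph{$(i)\Rightarrow(ii)$.} By \eqref{eq:du}, the Euler--\hspace{0pt}Lagrange equations of $\sum\lambda_a(t)u^a$, cut off outside the chart, are
\[
(-D)^{j(b)}\lambda_b+\sum_a\sum_{i<j(a)}(-D)^i\big(q^a_{b,i}\lambda_a\big)=0,\qquad b=1,\dots,n .
\]
Along a given curve, this is a linear system for $\lambda$ in normal form. The values $D^i\lambda_a$, $i<j(a)$, can be prescribed arbitrarily at any time, so the space of solutions determines the system. By $(i)$, two curves with the same projection have the same space of solutions, hence the same coefficients $q^a_{b,i}$. These functions are thus constant on the fibres of $\pi$, and come from $E^k$. Differentiating \eqref{eq:du} and using (c), we find that for every function $h$ on $E^k$
\begin{equation}\label{eq:dh}
\dd h=\sum_{b,i}h_{b,i}\,D^i\eta^b,\qquad\text{with functions $h_{b,i}$ on $E^k$.}
\end{equation}

The map $\rho^k$ exists by (c). For $X\in\T^k\T M$, the numbers $(D^i\eta^b)(\kappa^k_MX)$ are the linear coordinates of $\T^k\Phi(X)$. So \eqref{eq:dh} says precisely that \eqref{eq:inherit} has a smooth solution $\kappa^k$. This solution is unique, since $\T^k\Phi$ is bijective on fibres. Hence the local solutions glue, and $\kappa^k$ is compatible with the weights because the other maps in \eqref{eq:inherit} are.

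\emph{$(ii)\Rightarrow(i)$.} By \eqref{eq:inherit}, the first variation of $l\circ\pi$ in the direction $\delta y$ depends only on the projected curve and on the generator $\Phi(\delta y)$. Every compactly supported generator over the projected curve arises in this way.

\emph{The Lie algebroid.} Assume $(ii)$, equivalently \eqref{eq:dh}. Write $\dd\eta^a=\frac12C^a_{bc}\,\eta^b\wedge\eta^c$, with functions $C^a_{bc}=-C^a_{cb}$ on $M$. If $j(a)=0$, these functions vanish. If $j(a)\ge1$, apply $\dd$ to \eqref{eq:du}:
\[
0=D^{j(a)}\dd\eta^a+\sum q^a_{b,i}\,D^i\dd\eta^b+\sum\dd q^a_{b,i}\wedge D^i\eta^b .
\]
Consider the coefficient of $D^{j(a)}\eta^b\wedge\eta^c$. The first term contributes $C^a_{bc}$, the second nothing, and the third a function on $E^k$. So $C^a_{bc}$ comes from $E^k$ and, having weight zero, from $B$. Thus $\dd$ preserves the algebra of pull-backs of sections of $\Lambda F^*$. This is a Lie algebroid structure on $F$ \cite{Va}, the only one making $\Phi$ a morphism. It is transitive because $\pi_0$ is a submersion.

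\emph{$(ii)\Rightarrow(iii)$.} Let $\g$ be the Lie algebra of sections $v$ of $V_0$ that preserve the pull-backs of all sections of $F^*$. Locally the condition reads
\[
\dd\big(\eta^a(v)\big)+C^a_{bc}\,\eta^b(v)\,\eta^c=0 .
\]
It says that $v$ is parallel for the pull-back along $\Phi$ of the adjoint representation of $F$ on the kernel of its anchor. This connection on $V_0$ is flat, and $M$ is simply connected. So evaluation identifies $\g$ with every fibre of $V_0$. In particular $\g$ acts freely.

Let $v\in\g[t]$. For each $t$ the flow of $v(t)$ preserves $\eta^a$, so $\tilde v$ preserves all the forms $D^i\eta^a$. Taking the Lie derivative of \eqref{eq:dh} gives
\[
\dd(\tilde vh)=\sum_{b,i}\tilde v(h_{b,i})\,D^i\eta^b .
\]
Let $h$ run through the coordinates of $E^k$. By the chain rule, this is a linear homogeneous system of total differential equations for the functions $\tilde vh$. The set on which they all vanish is therefore open and closed. Hence $\tilde v$ is tangent to the fibres of $\pi$ everywhere as soon as it is tangent at one point.

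Take this point to be the jet of a constant curve $y_0$, and put
\[
\g_j=\{v\in\g\colon v(y_0)\in V_j\}.
\]
For $v=\sum t^jv_j$, the component of weight $j$ of $\tilde v$ at that point is $j!\,v_j(y_0)$. The elements of $\g[t]/(t^{k+1})$ tangent to the fibres thus form the subspace $\h=\bigoplus t^j\g_j$. It is a subalgebra, so $[\g_i,\g_j]\subset\g_{i+j}$ for $i+j\le k$. For $i,j\le k$ with $i+j>k$ we have $[\g_i,\g_j]\subset[\g_i,\g_{k-i}]=0$. So $\g$ is filtered.

The algebra $\h$ acts freely, and its dimension $\sum_j\operatorname{rank}V_j$ equals that of the fibres of $\pi$. These fibres are iterated affine bundles over the fibres of $\pi_0$, hence connected. They are therefore the orbits of $\h$.

\emph{$(iii)\Rightarrow(i)$.} Since $\h$ is invariant under translations of $t$, the local flows $y(t)\mapsto\exp(\varepsilon v(t))y(t)$, $v\in\h$, preserve the projection of a curve at all times. They are time-dependent changes of variables that preserve $l\circ\pi$, so they preserve extremals. Let two curves have the same projection, and fix a time $t_0$. A composition of such flows takes the $k$-jet of the first curve at $t_0$ to that of the second. By uniqueness, it takes the first curve to the second near $t_0$.

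\emph{Existence.} Given a filtered Lie algebra, let $G$ be the simply connected group of $\g$. The group $\T^kG$ is the semidirect product of $G$ and a simply connected nilpotent group. So $H=G\ltimes\exp\big(\bigoplus_{j\ge1}t^j\g_j\big)$ is a closed subgroup. The rescalings of time are endomorphisms of $\T^kG$ that map $H$ into itself. They define a smooth action of the monoid $(\R,\cdot)$ on $E^k=\T^kG/H$, which is therefore an $\mathbb N$-graded manifold \cite[Theorem~4.2]{GR}. Its base is a point and its cores are the spaces $\g/\g_j$, so (a) and (b) hold. An $H$-invariant function, evaluated along $y(t)\exp v(t)$ with $v\in\h$, agrees at all times with its value along $y(t)$. Differentiating in $t$ gives (c).
\end{proof}

\begin{rem}[the bundle of generators]
For a higher algebroid in the sense of \cite{JR}, generators of variations lie in $E^1$. For the quotients above they lie in the top core $F$. The natural map $F\to E^1$ has kernel of rank $\dim\g_1$. It is bijective exactly when $\g_1=0$, that is, for the classical quotient by an action on points. All other filtrations give proper pre-algebroids.
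\end{rem}

\section{Further examples}\label{sec:ex}

\begin{ex}[filtered algebras]
The quotient of $\T^2\R^2$ considered in \cite[Section~5.1]{JR} corresponds to the abelian algebra $\g=\R^2$ with $\dim\g_1=1$. For a non-abelian example, take the Heisenberg algebra spanned by $\partial_1$, $\partial_2+y^1\partial_3$ and $\partial_3$ on $\R^3$. Put $\g_1=\g$, $\g_2=\R\partial_3$ and $k=3$. The reduced variables are
\[
u^1=\ddot y^1,\qquad u^2=\ddot y^2,\qquad u^3=D^3y^3-y^2D^3y^1-3\dot y^2\ddot y^1 .
\]
With the generator $\eta=(\delta y^1,\delta y^2,\delta y^3-y^2\delta y^1)$, the inherited pre-algebroid is given by
\[
\delta u^1=\ddot\eta^1,\qquad\delta u^2=\ddot\eta^2,\qquad
\delta u^3=D^3\eta^3+3u^2\dot\eta^1+\dot u^2\eta^1-3u^1\dot\eta^2-\dot u^1\eta^2 .
\]
\end{ex}

\begin{ex}[the symmetries that are needed]
The class of transformations in Theorem~\ref{thm:main} has to be as wide as it is.
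\begin{enumerate}[(a)]\itemsep=0pt
\item The reduction $u=\dot y-y$ is autonomous and polynomial. Its symmetries $y\mapsto y+ce^x$ are neither.
\item The reduction $u=\big(y^1,D(y^2/\dot y^1)\big)$ has the symmetries $y^2\mapsto y^2+c\dot y^1$. They are not point transformations of $y$, but they are point transformations of $z=(y^1,y^2/\dot y^1)$.
\item For $p=2$ and $u=D_1y/D_2y$ we have $\delta u=(D_1-uD_2+D_2(u))\eta$, where $\eta=\delta y/D_2y$. The symmetries $y\mapsto\phi(y)$ depend on an arbitrary function.
\end{enumerate}
\end{ex}

\begin{ex}[gauge freedom]\label{ex:gauge}
Let $p=1$, $q=2$, $w=\dot y^1$ and
\[
u=\dot y^2-f(w),\qquad f(w)=w^5+w^3+w^2 .
\]
The right ideal generated by the entries of $P=(-f'(w)D,\,D)$ contains the unit $D\circ f'(w)-f'(w)D=f''(w)\dot w$. So $u$ is a reduction, with $Q=1$. We claim that every symmetry $g$ fixes $w$, although $w\notin K$.

Work with meromorphic forms modulo the $\dd D^iu$, and put $\theta=\dd y^2-f'(w)\,\dd y^1$. Then $D\theta=-f''(w)\dot w\,\dd y^1$, so the quotient module is free on $\theta$. It is also free on $g^*\theta$. Units of the ring of operators have order zero, so $g^*\theta$ is a function times $\theta$. Hence $g^*$ preserves the span of $\theta$ and $D\theta$, which is the span of $\dd y^1$ and $\dd y^2$. Thus $g$ depends only on $x$, $y$ and the $D^iu$, and $\partial g/\partial y$ is generically invertible.

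Fix generic values of these arguments. Then $\dot y\mapsto Dg$ is an invertible affine map preserving the curve $\dot y^2=f(\dot y^1)+u$. It acts on the parameter by $w\mapsto\alpha w+\beta$, and $f(\alpha w+\beta)-cf(w)$ is affine for some $c$. The coefficient of $w^4$ gives $\beta=0$. Then $\alpha^3=\alpha^2=c$ gives $\alpha=1$, as claimed.
\end{ex}

\section{Final remarks}\label{sec:final}

{\bf What a reduction remembers.} The algebroid formalism allows one to drop the Jacobi identity and to forget the symmetry group. For a formalism that reduces an unconstrained variational problem, the results above restore both. What is new in higher order is that the symmetries may depend on time and on derivatives. For regular graded quotients this new freedom is exactly a filtration of the Lie algebra.

{\bf Scope.} Theorems~\ref{thm:main} and~\ref{thm:gauge} assume that the substitution is rational and keeps the independent variables fixed, and they say nothing about singular jets. Theorem~\ref{thm:gauge} is a local structure theorem, and we do not assert its converse. Theorem~\ref{thm:graded} needs neither rationality nor genericity, but it is restricted to regular graded quotients. We have not treated general smooth substitutions, or reductions of problems with constraints. In the latter case the module of variations need not be free, and Lemma~\ref{lem:tf} may no longer apply.

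\appendix
\section{Appendix -- proofs of technical results}\label{sec:app}

{\bf A proof of Lemma~\ref{lem:coef}.} Taking adjoints, we replace $P\D_L^q$ by the left module $\mathcal E=\D_L^{1\times q}P^\dagger$. It is an $L$-subspace of $\D_L^{1\times m}$. Enumerate the standard $L$-basis $D^\alpha e_j$ of the latter space. Then $\mathcal E$ has a unique reduced echelon basis: the last non-zero entry of each basis vector equals $1$, and all the other basis vectors vanish in that position. Let $K_P$ be the field generated by the entries of this basis.

For a differential embedding $\sigma\colon L\to\F$, the module $\D_\F^{1\times q}\sigma(P)^\dagger$ is the $\F$-span of $\sigma\mathcal E$. Its reduced echelon basis is the image under $\sigma$ of that of $\mathcal E$. By uniqueness, two embeddings give the same module if and only if they agree on $K_P$. This is $(i)$.

If $K_P\subset K$, then $\mathcal E$ is generated by rows over $\D_K$. Finitely many of them suffice, since $\D_L$ is Noetherian. Their adjoints are the columns required in $(ii)$. \qed

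\medskip
{\bf A proof of Proposition~\ref{prop:N}.} Let $Q$ have $r$ columns. Choose a matrix $R'$ over $\D_K$ whose columns generate the right kernel of $Q$. They generate it over $\D_L$ as well. For $\F=K$ or $L$, put
\[
N'_\F=\{b\in\D_\F^{1\times r}\colon bR'=0\}.
\]
Then $N'_L=L\otimes_KN'_K$. The module $N'_K$ contains the row module of $Q$. The quotient is torsion, by linear algebra over the skew field of fractions of $\D_K$.

We claim that $a\,\dd y\mapsto aC$ and $b\mapsto bA\,\dd y$ are mutually inverse isomorphisms between $N_L$ and $N'_L$. The first map takes values in $N'_L$, because $P(CR')=QR'=0$. The second takes values in $N_L$, because $Q(AR)=PR=0$ for every gauge transformation $R$. Finally, \eqref{eq:Q} gives $P(1-CA)=0$ and $Q(1-AC)=0$. Hence $aCA=a$ for $a\,\dd y\in N_L$, and $bAC=b$ for $b\in N'_L$.

Let $N$ be the image of $N'_K$. The rows of $Q$ are sent to the components of $QA\,\dd y=\dd u$, which generate $\Omega_K$ over $\D_K$. All three assertions follow. \qed

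\medskip
{\bf A proof of Lemma~\ref{lem:leaf}.} Define derivations $X^\alpha_a$ of $L'$ by
\begin{equation}\label{eq:X}
\dd f\equiv\sum_{a,\alpha}X^\alpha_a(f)\,\dd y^a_\alpha\pmod T .
\end{equation}
They extend $\partial/\partial y^a_\alpha$ and annihilate $T$, and each $f$ is killed by all but finitely many of them. A derivation over $\Bbbk(x)$ that annihilates $T$ is determined by its restriction to $L_0$.

The commutator of two of the $X^\alpha_a$ annihilates $T$, because $\dd T\subset T\wedge\Omega_{L'}$. Hence it is zero. The commutator $[X^\alpha_a,D_i]$ annihilates $T$, because $D_iT\subset T$. Hence it equals $X_a^{\alpha-e_i}$, read as zero if $\alpha_i=0$. These relations and $[D_i,D_j]=0$ imply that the derivations
\[
X_i=D_i-\sum_{a,\alpha}y^a_{\alpha+e_i}X^\alpha_a
\]
commute with the $X^\alpha_a$ and with each other. Enumerate the coordinates $x^i,y^a_\alpha$ as $w_1,w_2,\dots$. We have obtained commuting derivations $\partial_1,\partial_2,\dots$ of $L'$ over $\Bbbk$, with $\partial_iw_j=\delta_{ij}$, such that each element is killed by almost all of them.

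Enumerate $L'$ as $f_1,f_2,\dots$. Choose $n_0$ so that the given open set contains the preimage of a ball $U_0\subset\C^{n_0}$. Choose $n_0<n_1<\cdots$ so that $f_1,\dots,f_l$ are killed by $\partial_j$ for $j>n_l$. Let $L'_l$ be the field generated over $\Bbbk(w_1,\dots,w_{n_l})$ by $f_1,\dots,f_l$ and all their $\partial$-derivatives. It is killed by $\partial_j$ for $j>n_l$, so the remaining coordinates are algebraically independent over it.

We construct inductively embeddings of $L'_l$ into the meromorphic functions on balls $U_l\subset\C^{n_l}$, respecting $\Bbbk$, the $w_j$ and the $\partial_j$. For $l=0$ there is nothing to do. An embedding of $L'_l$ extends to an embedding of $L'_l(w_1,\dots,w_{n_{l+1}})$ into the meromorphic functions on $U_l\times\C^{n_{l+1}-n_l}$. By Theorem~\ref{thm:seid} it extends to $L'_{l+1}$ on a subdomain. In this subdomain choose a relatively compact ball $U_{l+1}$ on which $f_1,\dots,f_{l+1}$ are holomorphic.

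The closed balls $\overline{U_l}$ form an inverse system of non-empty compact sets, so their limit contains a point $\zeta$. Its projection to $\C^{n_l}$ lies in $U_l$ for every $l$. Taking germs at $\zeta$ gives a homomorphism $\varphi\colon L'\to\Oo_\zeta$ that is the identity on $L_0$ and commutes with all $\partial_j$. It therefore commutes with the $D_i$. By \eqref{eq:X}, $T$ is spanned by the forms $\dd f-\sum X^\alpha_a(f)\,\dd y^a_\alpha$, and $\varphi_*$ annihilates them. \qed

\end{document}
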